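\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\HH}{\mathbf H}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}

\begin{document}

\title{Szab\'o's fake quadric without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fake quadric is a minimal surface of general type with the Betti numbers of $\mathbf{CP}^1\times\mathbf{CP}^1$. Szab\'o found one that is not aspherical, and determined its first homology group by computer. We give a short proof of his whole theorem by hand. The homology is obtained by cutting one curve on the surface into four planar pieces. An element of order two in the fundamental group is obtained as a product of two commuting paths.
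\end{abstract}

\maketitle

\section{Introduction}

A smooth minimal surface of general type is called a fake quadric if its Betti numbers are those of $Q=\CP^1\times\CP^1$. The classical examples \cite{Cat1,Shavel} are covered by the bidisk $\HH\times\HH$, and it was asked whether all fake quadrics are, see \cite[Problem~5]{CCCK}. Szab\'o \cite{Sz} showed that they are not. Fake quadrics with finite fundamental group have since been found by Borisov and Rito \cite{BR} and by Szab\'o \cite{Sz2}. All three papers use computer calculations. In \cite{Sz} the computer supplies the first homology group, and with it the equality $b_1=0$ that makes the surface a fake quadric. Here we prove the theorem of \cite{Sz} by hand. We first recall the data that define the surface.

Let $z,w$ be the coordinates on $Q$, and let $T=\{1,2,3,4\}$. Let $D$ be the union of the diagonal and the lines $z=p$ and $w=p$ for $p\in T$. Take $(i,-i)$ as base point. The loop $x_p$ keeps $w$ fixed, while $z$ runs straight toward $p$, circles it counterclockwise and comes straight back. The loop $y_p$ does the same with the roles of $z$ and $w$ exchanged. Paths are multiplied from left to right. The group $\Gamma=\pi_1(Q\setminus D)$ has these eight generators and the defining relations
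$$ [x_p,y_q]=1\quad (p\ne q),\qquad x_1x_2x_3x_4=y_4y_3y_2y_1. $$
The element $\delta=(x_1x_2x_3x_4)^{-1}$ is the meridian of the diagonal in which $z$ runs straight toward $-i$, circles it and comes back.

The group $\Gamma$ acts on the right on the set of \emph{sheets} $v=(a,b,c,d,e)\in\FF_2^5$ by $vg=v+G_g(v)$, where
\begin{align*}
G_{x_1}&=(1,0,1,b,d+ab), & G_{y_1}&=(0,0,1,1,c+d),\\
G_{x_2}&=(0,0,1,0,d+ab), & G_{y_2}&=(1,0,0,0,d),\\
G_{x_3}&=(1,1,0,0,0),    & G_{y_3}&=(0,1,0,a,1),\\
G_{x_4}&=(0,1,0,0,0),    & G_{y_4}&=(1,1,1,a+b,c).
\end{align*}
Substitution shows that the relations are respected. The resulting cover of $Q\setminus D$ extends uniquely to a finite map $S\to Q$ from a normal projective surface.

\begin{theorem}[Szab\'o]\label{main}
The surface $S$ is smooth, minimal and of general type. Its Euler characteristic is $e(S)=4$, and
$$ H_1(S;\ZZ)\cong(\ZZ/2)^3\oplus\ZZ/4. $$
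Thus $S$ is a fake quadric. It is not aspherical, and hence its universal cover is not biholomorphic to $\HH\times\HH$.
\end{theorem}

In Section 2 we show that $S$ is smooth with $e(S)=4$. We use the same local coordinates as \cite{Sz}, but do not need the singular $16$-fold cover studied there. Section 3 contains the main new step. The lifts of two words of length four account for all the homology carried by a fiber of $w$, and two characters built from $2\times2$ matrices then determine $H_1(S;\ZZ)$. In Section 4 we show that $S$ is not aspherical. The idea of finding an element of order two and detecting it by a double cover is Szab\'o's. His construction of a map $\RP^2\to S$ from eight triangles is replaced by a one-line identity.

\section{The local models}

Put $\sigma=(\delta x_1)^2$ and $\tau=y_4^2$. The generators other than $y_4$ act as involutions, and
\begin{equation}\label{words}
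\begin{aligned}
G_{x_1x_2}&=(1,0,0,b,0), &\qquad G_\delta&=(0,0,0,b,0),\\
G_\sigma&=(0,0,0,0,b), & G_\tau&=(0,0,0,0,1).
\end{aligned}
\end{equation}
No $G_g$ depends on $e$, so the action of $\tau$ commutes with that of $\Gamma$.

The real homotheties centered at $(p,p)$ shrink $x_p$ and $y_p$ into any neighborhood of that point without meeting $D$. For $p=1$ they also shrink $\delta$. We may therefore regard these as loops near $(p,p)$ with a common base point.

\begin{proposition}\label{smooth}
$S$ is smooth and $e(S)=4$.
\end{proposition}

\begin{proof}
Over smooth points of $D$ the surface is smooth. Consider a local cover branched along at most two transverse lines, whose meridians act with orders $m$ and $n$. If $\ZZ/m\times\ZZ/n$ acts freely on the sheets, then each component has the smooth model $(s,t)\mapsto(s^m,t^n)$. We reduce all remaining points to this case.

At a double point $(p,q)$ of $D$, the loops $x_p$ and $y_q$ add independent vectors to $(a,b,c)$ unless $(p,q)$ is $(2,1)$ or $(4,3)$. Moreover $x_2y_1$ always changes $d$, while $x_4y_3$ and $y_4^2$ always change $e$. So the action is free in all cases. There are $4$ points of $S$ over each of the three double points with $q=4$, and $8$ over each of the other nine.

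For the triple points we need the conjugates of $\delta$. For $p=1,2$, the generators $x_p,y_p$ preserve $b$ and act affinely on $(d,e)$ with linear part $(d,e)\mapsto(d,d+e)$. For $p=3,4$, they change $b$ and act on $(d,e)$ by translations. Hence each conjugate of $\delta$ acts by
$$ (d,e)\mapsto(d,e)+(b+\epsilon)u,\qquad \epsilon\in\FF_2,\quad u\in\{(1,0),(1,1)\}. $$
Conjugation by $x_1$ or $x_2$ changes only $u$. Conjugation by $x_3$ or $x_4$ changes only $\epsilon$.

Let $Z\to Q$ be the cover given by $(a,b,c)$, which is unbranched along the diagonal. As $x_p$ and $y_p$ add independent vectors to $(a,b,c)$, it has two points over $(p,p)$, with coordinates $s=\sqrt{z-p}$ and $t=\sqrt{w-p}$. Near either point, the fourfold cover $S\to Z$ can be branched only along $t=0$ and $s=\pm t$. The first line has meridian $y_p^2$. The other two are exchanged by $x_p$, so they have meridians $\delta'$ and $x_p\delta'x_p^{-1}$ for a conjugate $\delta'$ of $\delta$. Thus the local monodromy consists of translations of $(d,e)$, as follows.
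\begin{itemize}
\item For $p=1,2$ the two points of $Z$ have different values of $b$. At one of them no line is branched. At the other the branch lines are $s=\pm t$, with vectors $(1,0)$ and $(1,1)$.
\item For $p=3$, at each point the only branch line is one of $s=\pm t$.
\item For $p=4$, at each point the branch lines are one of $s=\pm t$, with vector $u$, and $t=0$, with vector $(0,1)$.
\end{itemize}
In each case the vectors are independent, so $S$ is smooth. It has $5+5+4+2=16$ points over the triple points.

The space $Q\setminus D$ fibers over a four-punctured sphere with fiber a five-punctured sphere, so its Euler characteristic is $6$. The smooth part of $D$ consists of nine four-punctured spheres. A point on one of them has $24$ preimages for the diagonal, $8$ for $w=4$, and $16$ for the other seven. Therefore
$$ e(S)=32\cdot6-2(24+8+7\cdot16)+(3\cdot4+9\cdot8)+16=4. $$
\end{proof}

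Write $g\sim h$ \emph{on $v$} if the lifts of $g$ and $h$ starting on the sheet $v$ have the same endpoint and are homotopic in $S$ relative to their endpoints.

\begin{lemma}\label{relations}
We have $\delta\sim1$ on the sheets with $b=0$. On every sheet,
$$ x_p^2\sim1,\qquad \sigma^2\sim1,\qquad \tau^2\sim1,\qquad \tau x_p\sim x_p\tau\qquad(p\in T). $$
\end{lemma}

\begin{proof}
For $p\ne4$ the last relation already holds in $\Gamma$. The words $\delta$, $x_p^2$, $\sigma^2$, $\tau^2$ and $[\tau,x_4]$ have closed lifts on the stated sheets, and each of them shrinks toward a single triple point. Since $S$ is smooth, the preimage of a small neighborhood of that point lies in a disjoint union of balls. So the lifts are null-homotopic.
\end{proof}

\section{The first homology group}

All homology has integer coefficients. Let $F\subset S$ be the preimage of the line $w=-i$. It is a smooth curve, covering the $z$-sphere with monodromies $x_1,\dots,x_4,\delta$. Put $v_{de}=(0,1,0,d,e)$. The words $(x_2x_3)^2$ and $(x_2x_4)^2$ add $a+b+1$ and $a$, respectively, to the last digit and fix the others. So both have closed lifts on the four sheets $v_{de}$.

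\begin{lemma}\label{fiber}
The curve $F$ is connected, and hence so is $S$. The group $H_1(F)$ is generated by the lifts of $(x_1x_2)^2$, the lifts of $(x_2x_3)^2$ on the sheets $v_{de}$, and the lift of $\sigma^2$ on $v_{00}$.
\end{lemma}

\begin{proof}
Cut $F$ along the preimage of the segment $[1,2]$. The permutations $x_1,x_2$ generate a group of order four that fixes $b$ and acts simply transitively on the pairs $(a,c)$. So this preimage consists of eight disjoint circles $C_{bde}$, one for the orbit of each sheet $(0,b,0,d,e)$. Each circle is freely homotopic to the lift of $(x_1x_2)^2$ on any sheet of its orbit.

The pieces of the cut surface correspond to the orbits of $\langle x_3,x_4,\delta\rangle$. This group fixes $(c,e)$ and is transitive on the triples $(a,b,d)$, so there are four pieces $P_{ce}$. Each is an eightfold cover of a disk and has Euler characteristic $8-4-4-2=-2$. It has four boundary circles, one for each cycle of $x_1x_2$. Hence it is planar, and its homology is generated by its boundary. It follows that the quotient of $H_1(F)$ by the classes of the circles is the first homology of the dual graph, which has a vertex for each piece and an edge for each circle.

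A lift of $x_1$ or $x_2$ makes one crossing, through the circle of its orbit. Lifts of $x_3,x_4,\delta$ make none. The formula for $x_2$ shows that $C_{bde}$ joins $P_{0,e}$ to $P_{1,d+e}$. So the dual graph is a square with every side doubled, the two copies being $b=0$ and $b=1$. In particular it is connected.

The lift of $(x_2x_3)^2$ on $v_{de}$ leaves $P_{0,e}$ through $C_{1de}$ and returns through $C_{0de}$. These four lifts give the four bigons of the graph. The lift of $\sigma^2=(\delta x_1)^4$ on $v_{00}$ visits $P_{00},P_{11},P_{01},P_{10},P_{00}$, so it goes once around the square. These five cycles generate the first homology of the graph.
\end{proof}

When $vg=v$, let $[g]_v\in H_1(S)$ be the class of the lift of $g$ on $v$. Let $I$ be the image of $H_1(F)$ in $H_1(S)$.

\begin{lemma}\label{upper}
$I$ is generated by $\beta=[(x_2x_3)^2]_{v_{00}}$ and $\gamma=[(x_2x_4)^2]_{v_{00}}$, and $2\beta=2\gamma=0$.
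\end{lemma}

\begin{proof}
Moving the starting point of a loop gives $[h^{-1}gh]_{vh}=[g]_v$. For $g=(x_px_q)^2$, Lemma~\ref{relations} and the relations of $\Gamma$ turn this into
\begin{equation}\label{rule}
[g]_{vh}=\begin{cases}
-[g]_v & \text{if $h=x_p$ or $h=x_q$},\\
\phantom{-}[g]_v & \text{if $h=\tau$, or $h=y_r$ with $r\ne p,q$}.
\end{cases}
\end{equation}
Apply this to $(x_2x_3)^2$ and $(x_2x_4)^2$ on the sheets $v_{de}$. Taking $h=\tau$ shows that their classes do not depend on $e$. The words $x_3y_1y_4$ and $x_4y_3$ fix the first four digits of $v_{de}$. By \eqref{rule} the first gives $\beta=-\beta$ and the second gives $\gamma=-\gamma$. The word $x_2y_1$ changes $d$ and fixes $(a,b,c)$. So the two classes equal $\beta$ and $\gamma$ on all four sheets $v_{de}$.

On the sheets with $b=0$ we have $\delta\sim1$, so $x_3x_4\sim x_2x_1$ and $x_4x_3\sim x_1x_2$. Hence on $v_{de}$,
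$$ (x_2x_3)^{-2}(x_2x_4)^2\ \sim\ x_3\,x_2(x_3x_4)x_2(x_4x_3)\,x_3^{-1}\ \sim\ x_3(x_1x_2)^2x_3^{-1}. $$
Since $v_{de}x_3=(1,0,0,d,e)$, the four circles with $b=0$ have class $\gamma-\beta$. So do the other four, by \eqref{rule} with $h=y_3$, which changes $b$. As $\sigma^2\sim1$, Lemma~\ref{fiber} finishes the proof.
\end{proof}

\begin{lemma}\label{characters}
There are characters $\chi_1\colon H_1(S)\to\{\pm1\}$ and $\chi_2\colon H_1(S)\to\CC^*$ that take the following values on closed lifts starting on $v_{00}$.
$$
\begin{array}{c|cccc}
 & (x_2x_3)^2 & (x_2x_4)^2 & x_3x_4y_2 & \sigma\tau\\ \hline
\chi_1 & -1 & -1 & 1 & -1\\
\chi_2 & 1 & -1 & i & -1
\end{array}
$$
\end{lemma}

\begin{proof}
Take the anticommuting involutions
$M=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$N=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
and consider the two rows
$$
\begin{array}{c|cccc|cccc}
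j & x_1&x_2&x_3&x_4 & y_1&y_2&y_3&y_4\\ \hline
1 & N&N&M&M & N&1&M&NM\\
2 & M&N&N&M & N&iMN&M&-i
\end{array}
$$
In each row $x_1x_2x_3x_4$ and $y_4y_3y_2y_1$ evaluate to $1$. So row $j$ defines two homomorphisms $A_j,B_j\colon\Gamma\to GL_2(\CC)$, where $A_j$ uses the left half and kills the $y_p$, and $B_j$ uses the right half and kills the $x_p$.

Modulo scalars, $M$ and $N$ generate $(\ZZ/2)^2$. A generator that adds $(k,l,m)$ to the first three digits has entry $M^lN^m$ in row $1$ and $M^{k+l}N^{k+m}$ in row $2$, up to scalars. Hence for $g$ in the stabilizer of $v_{00}$ we have
$$ A_j(g)=\chi_j(g)B_j(g) $$
with a scalar $\chi_j(g)$, which is multiplicative in $g$.

The group $\pi_1(S,v_{00})$ is the quotient of this stabilizer by the meridians of the curves over $D$. Each such meridian is conjugate in $\Gamma$ to one of $x_p^2$, $y_1^2$, $y_2^2$, $y_3^2$, $y_4^4$, $\delta$, $\delta^2$, and these are killed by both $A_j$ and $B_j$. So $\chi_j$ descends to $H_1(S)$. The only scalars in $\langle M,N\rangle$ are $\pm1$, so $\chi_1^2=1$. The listed values follow from $MN=-NM$.
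\end{proof}

\begin{proposition}\label{fake}
$H_1(S)\cong(\ZZ/2)^3\oplus\ZZ/4$, and $S$ is a fake quadric.
\end{proposition}

\begin{proof}
For a fibration of a smooth projective surface over $\CP^1$, with smooth connected fiber $F$ and multiple fibers of multiplicities $m_1,\dots,m_r$, there is the standard exact sequence \cite[Theorem~57]{Cat2}
$$ \pi_1(F)\to\pi_1(S)\to\langle g_1,\dots,g_r\mid g_1^{m_1},\dots,g_r^{m_r},\ g_1\cdots g_r\rangle\to1. $$
The multiple fibers of $w\colon S\to\CP^1$ lie over $T$. Their multiplicities are the cycle lengths $2,2,2,4$ of the $y_p$. Hence $H_1(S)/I\cong(\ZZ/2)^3$. The characters $\chi_1,\chi_2$ show that $\beta$ and $\gamma$ are distinct and nonzero, so $I\cong(\ZZ/2)^2$ and $H_1(S)$ has order $32$.

The characters of $H_1(S)/I$ together with $\chi_1$ generate a group $(\ZZ/2)^4$, and $\chi_2^2\ne1$. The only abelian group of order $32$ that contains $(\ZZ/2)^4$ and is not killed by $2$ is $(\ZZ/2)^3\oplus\ZZ/4$. This determines the character group of $H_1(S)$, and so $H_1(S)$ itself.

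Now $b_1=0$ and $e(S)=4$ give $2p_g+h^{1,1}=b_2=2$. As $h^{1,1}>0$ we get $p_g=q=0$, and Noether's formula gives $K_S^2=8$.

Finally, $S$ contains no rational curve. Otherwise $z$ or $w$ would induce a map $\CP^1\to\CP^1$ of degree $n>0$ on its normalization. All multiplicities over the four points of $T$ would be even, so the total ramification would be at least $2n$, whereas it is $2n-2$. Thus $S$ is minimal and not ruled. A minimal projective surface that is not ruled and has $K^2>0$ is of general type \cite[Theorem~VI.1.1]{BHPV}.
\end{proof}

\section{A loop of order two in $S$}

By \eqref{words} the lift of $\sigma\tau$ on $v_{00}$ is closed. Since $\sigma$ is a word in the $x_p$, Lemma~\ref{relations} gives
$$ (\sigma\tau)^2\sim\sigma^2\tau^2\sim1. $$
The loop itself is not null-homotopic, because $\chi_1(\sigma\tau)=-1$. It therefore has order two in $\pi_1(S)$. An aspherical CW complex of finite dimension has no torsion in its fundamental group \cite[Proposition~2.45]{Hatcher}. So the universal cover of $S$ is not contractible, and in particular it is not $\HH\times\HH$. With Propositions~\ref{smooth} and~\ref{fake}, this proves Theorem~\ref{main}.\qed

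\end{document}
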